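# The skewed multifractal random walk in the continuous-time limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous-time limit of the skewed multifractal random walk (SMRW) of Pochart and Bouchaud, without expanding in the strength of the leverage. We find a transition at $\lambda^2+s=1/2$, where $\lambda^2$ is the intermittency parameter and $s\ln(T/\Delta t)$ is the variance that the leverage adds to the log-volatility. Below the transition the limit is symmetric for every leverage kernel. This covers all cases in which a moment of order larger than two stays bounded. For $1/2<\lambda^2+s<2$ and slowly decaying kernels, the same walk converges to a stable process of index $a=\sqrt{2/(\lambda^2+s)}$ run in multifractal time. This limit is an exactly scale invariant martingale, with $\zeta_q=q/a+\lambda^2q(a-q)/2$, and it keeps its skewness. We prove that the skewness is strictly negative for exponential kernels of any amplitude and for power-law kernels of large amplitude. We compute the signed moments and the at-the-money slope of the option smile.

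## 1 Introduction

The volatility of financial assets is intermittent and is correlated over a wide range of time scales. The multifractal random walk (MRW) of Bacry, Delour and Muzy [1] describes both facts through a Gaussian log-volatility with logarithmic covariance. Its continuous-time limit is a Brownian motion run in an independent multifractal time [2, 3], and is therefore symmetric. Stock returns are not symmetric: a fall in price tends to raise the volatility, with a memory that is close to exponential [4].

Pochart and Bouchaud [5] added this leverage effect to the MRW by letting the log-volatility depend linearly on the past noise. To first order in the leverage, the odd moments of their SMRW scale with exponents $\zeta_{2p+1}=p+1-2p^2\lambda^2-\alpha$. The prefactors, however, vanish with the time step $\Delta t$. They asked whether this loss of skewness can be avoided, and whether exact formulas can be found for the distribution.

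Later work obtained skewness by changing the model. Eisler and Kertész [6] introduce a separate skewness parameter. Bacry, Duvernet and Muzy [7] use a fractional noise, so that the returns are correlated and the price is no longer a martingale. Muzy [8] uses a wavelet cascade, and Chevillard, Garban, Rhodes and Vargas [9] use a field that is quadratic in the noise. When a single white noise drives both the increments and the multiplicative chaos, the skewness has again been found to disappear in the limit [9, 10].

In this paper we determine what happens to the SMRW itself. We first show that the loss of skewness is not an artefact of the expansion or of the kernel: no kernel can prevent it while a moment of order larger than two stays bounded. We then show that beyond a sharp threshold the walk does have a skewed multifractal limit, which is a martingale with jumps and infinite variance. To our knowledge, this is the first skewed continuous-time limit of the SMRW.

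Several ingredients are known. Sums of independent log-normal variables of growing variance have a Gaussian and a stable phase [11]. Stable processes in multifractal time appear in [12, 13], and jump limits of fast stochastic volatility models in [14, 15]. The telescoping of characteristic functions used below is related to [16], and the description of a cluster by conditioning on a high Gaussian value goes back to Pickands [17]. What we add is the transition for the SMRW, the limit theorem in the presence of its long-range correlations, and the proof that the limit is skewed.

## 2 The MRW and its skewed version

We measure time in units of the integral time $T$ and work on $[0,1]$. Throughout, $\eta,\eta_0,\eta_1,\dots$ are independent standard Gaussian variables, and $c,C$ are positive constants that do not depend on the number of steps. *Tilting* by $e^Y$ means weighting the probability by $e^Y/Ee^Y$. It shifts each variable that is jointly Gaussian with $Y$ by its covariance with $Y$.

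### 2.1 Multifractal time

For $0<\tau<1$, let $\Omega_\tau$ be the centred stationary Gaussian process with covariance $\ln^+(1/|t|)$ for $|t|\ge\tau$, and $\ln(1/\tau)+1-|t|/\tau$ for $|t|\le\tau$. For $0<\gamma^2<2$, put
$$M^{\gamma,\tau}_t=\int_0^t\exp\Big(\gamma\Omega_\tau(u)-\tfrac{\gamma^2}{2}E\Omega_\tau^2\Big)du .$$
These variables can be realized as a martingale in $\tau$, which converges in $L^p$ for $1\le p<2/\gamma^2$ as $\tau\to0$ [2, 3]. The limit $M^\gamma$ is continuous and strictly increasing, and has stationary increments. For $0<r<1$, with $\eta$ independent of $M^\gamma$,
$$(M^\gamma_{rt})_{t\le1}\overset{\rm law}{=}r^{1+\gamma^2/2}\,e^{\gamma\sqrt{\ln(1/r)}\,\eta}\,(M^\gamma_t)_{t\le1}. \tag{1}$$
In particular $E(M_t^\gamma)^p=t^{\,p-\gamma^2p(p-1)/2}E(M_1^\gamma)^p$. The continuous-time MRW is $B(M^{2\lambda}_t)$, where $B$ is an independent Brownian motion.

### 2.2 Definition of the SMRW

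Let $N=T/\Delta t$ and $\lambda>0$. Let $(\epsilon_k)_{k\in\mathbb Z}$ be independent standard Gaussian variables. Let $(\omega_k)$ be an independent centred stationary Gaussian sequence with
$$E\omega_0\omega_j=\lambda^2\ell(|j|),\qquad \ell(x)=\ln^+\frac{N}{1+x}.$$
The SMRW is
$$X^N_t=\sum_{0\le k<Nt}\epsilon_k\sigma_k,\qquad \sigma_k=e^{Z_k-b},\qquad Z_k=\omega_k-\sum_{j\ge1}K_j\epsilon_{k-j}. \tag{2}$$
The constant $b$ only fixes the unit of price, and the kernel $K$ may depend on $N$. We write
$$v=\sum_jK_j^2,\qquad V=EZ_k^2=\lambda^2\ln N+v .$$
In these units the kernel of [5] is
$$K_j=\kappa\,j^{-\alpha}e^{-\Gamma j},\qquad \kappa=K_0\sigma\Delta t^{1/2-\beta}. \tag{3}$$
The smallness conditions imposed in [5] amount to $v\ll1$.

Convergence of processes will mean convergence of finite-dimensional distributions. To test it, we take a right-continuous step function $\theta$ on $[0,1)$ and put
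$$\theta_k=\theta(k/N),\qquad S_k=\sum_{0\le j<k}\theta_j\epsilon_j\sigma_j ,$$
with $S_k=0$ for $k\le0$.

## 3 The SMRW with an arbitrary kernel

In this section $K$ is any real square-summable sequence. We take $b=V+\frac12\ln N$, so that $E\sigma_k^2=1/N$, and we write $Q=\sum_{0\le k<N}\sigma_k^2$.

### 3.1 The third moment

Since $X^N$ is a martingale with conditionally Gaussian steps, $E(X_1^N)^3=3\sum_{k<l}E\,\epsilon_k\sigma_k\sigma_l^2$. Let $C_j=EZ_0Z_j$. A Gaussian integration by parts in $\epsilon_k$ gives the exact formula
$$E(X^N_1)^3=-6N^{-3/2}e^{-V/2}\sum_{j=1}^{N-1}(N-j)K_je^{2C_j}. \tag{4}$$
We also have $EQ^2\ge2N^{-2}\sum_{j=1}^{N-1}(N-j)e^{4C_j}$. The Cauchy–Schwarz inequality and the bound $ve^{-v}\le1/e$ then give
$$|E(X_1^N)^3|\le3\,(\Delta t/T)^{\lambda^2/2}\,(EQ^2)^{1/2}. \tag{5}$$
By Burkholder's inequality, $EQ^2\le CE(X_1^N)^4$. At bounded kurtosis, therefore, no kernel can make the skewness decay more slowly than $\Delta t^{\lambda^2/2}$.

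This exponent is attained when $\lambda^2<1/4$. For $K_j=N^{-1/2}1_{j\le N}$ we have $0\le C_j\le\lambda^2\ell(j)+1$, so $EQ^2$ is bounded, while (4) is at most $-cN^{-\lambda^2/2}$.

### 3.2 The whole distribution

A vanishing third moment does not imply symmetry, and (5) is useless when the kurtosis diverges. The following statement, proved in Appendix A, has neither drawback.

**Result 1.** *Suppose that $V\le(\frac12-\delta)\ln N$ for some fixed $\delta>0$. Then*
$$\Big|Ee^{iS_N}-E\exp\Big(-\tfrac12\sum_{k<N}\theta_k^2\sigma_k^2\Big)\Big|\le CN^{-c}, \tag{6}$$
*where $c$ and $C$ depend only on $\delta$, $\lambda$ and a bound on $|\theta|$. Hence every limit of $X^N$ is a variance mixture of centred Gaussian laws, and is invariant under $X\to-X$.*

The reason is that the variance is carried by the rare times at which $\omega$ is large. The noise at these times is too small a part of the total noise to influence the later volatility.

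The hypothesis holds as soon as $E|X_1^N|^q$ is bounded for some $q>2$. Indeed, Burkholder's inequality gives
$$E|X_1^N|^q\ge c\sum_kE|\epsilon_k\sigma_k|^q=c'N^{1-q/2}e^{q(q-2)V/2},$$
so that $V\le q^{-1}\ln N+C$. The choice of $b$ is immaterial here: if the limit is non-zero and such a moment is bounded, the variance stays between two positive constants.

## 4 A skewed limit for slowly decaying kernels

### 4.1 The transition

We now take the kernel (3) with $0\le\alpha<1/2$ and $\beta=1/2$, so that $\kappa>0$ is fixed. We let the cut-off $\Gamma$ tend to zero in such a way that
$$v/\ln N\to s>0 .$$
Since $v\asymp\Gamma^{2\alpha-1}$, the leverage is remembered for $\Gamma^{-1}\asymp(\ln N)^{1/(1-2\alpha)}$ steps. This is much shorter than the choice $\Gamma^{-1}\sim N$ of [5]. The case $\alpha=0$ is the exponential kernel.

To describe the limit, put $\kappa_j=\kappa j^{-\alpha}$ for $j\ge1$ and $\kappa_j=0$ for $j\le0$. Let $(\xi_j)_{j\ge0}$ be a centred Gaussian sequence, independent of the $\eta_i$, with $\xi_0=0$ and $E(\xi_i-\xi_j)^2=2\lambda^2\ln(1+|i-j|)$. Define
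$$G_j=\xi_j+\sum_{i\ge1}(\kappa_i-\kappa_{i-j})\eta_i,$$
$$V_j=EG_j^2=2\lambda^2\ln(1+j)+\sum_{i\le j}\kappa_i^2+\sum_{i\ge1}(\kappa_i-\kappa_{i+j})^2 .$$
For $1<a<2$, set
$$U=\sum_{j\ge1}(\eta_j-a\kappa_j)\,e^{G_j-aV_j/2}. \tag{7}$$
The $j$-th term has $L^1$ norm $e^{-(a-1)V_j/2}E|\eta-(a-1)\kappa_j|$, and $V_j\ge\kappa^2j^{1-2\alpha}$. The series therefore converges in $L^1$. It is the sum of the returns that precede a very large volatility, in units of that volatility. Finally, let
$$h_\pm(u)=E(u+\eta)_\pm^a-u_\pm^a,\qquad c_\pm=Eh_\pm(U). \tag{8}$$
The functions $h_\pm$ are positive by Jensen's inequality. They are bounded and Lipschitz because $x_\pm^{a-1}$ is Hölder continuous. Thus $0<c_\pm<\infty$.

**Result 2.**

*(a) If $\lambda^2+s<1/2$ and $b=V+\frac12\ln N$, then $X^N$ converges to the symmetric MRW $B(M^{2\lambda}_t)$.*

*(b) If $1/2<\lambda^2+s<2$, put*
$$a=\sqrt{\frac{2}{\lambda^2+s}},\qquad b=\sqrt{V\ln\frac{N^2}{2\pi V}} .$$
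*Then $X^N$ converges to*
$$X_t=L(M_t^{a\lambda}),$$
*where $L$ is the zero-mean stable Lévy process, independent of $M^{a\lambda}$, with Lévy density $c_\pm|x|^{-1-a}$ for $\pm x>0$. The moments $E(X_t^N)_\pm^q$ converge for $0<q<a$.*

Note that $(a\lambda)^2<2$, so the multifractal time is always non-degenerate.

### 4.2 Separating the scales

In case (a) we put $a_N=a=2$. In case (b) we put $a_N=b/V$, which tends to $a$. Let $R=\lceil\Gamma^{-1}\ln^2N\rceil$, which grows like a power of $\ln N$. Appendix B shows that we may set $K_j=0$ for $j>R$. It also shows that, for fixed $0<\tau<1/2$, we may write
$$\omega=\omega^f+\omega^m+\omega^c .$$
These fine, middle and coarse parts are independent stationary Gaussian sequences, with covariances that vanish beyond $R$, $\tau N$ and $N$. The law of $\bar\omega=\omega^m+\omega^c$ does not depend on $\tau$. Put
$$m_k=N^{-1}\exp\big(a_N\bar\omega_k-\tfrac12a_N^2E\bar\omega_k^2\big). \tag{9}$$
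We shall use two properties, also proved in Appendix B.

*Moment bound.* For every $p>1$ close enough to $1$, there is $\nu>0$ such that, for all intervals $I$ of at most $N$ integers,
$$E\Big(\sum_{k\in I}m_k\Big)^p\le C(|I|/N)^{1+\nu}. \tag{10}$$

*Averaging.* Let $\psi_k$ be a function of $(\bar\omega_j)_{k-R\le j\le k}$ with $|\psi_k|\le Cm_k$. Suppose that for some step function $u$, and for each $\tau$,
$$\sum_{k<N}E\big|E(\psi_k|\omega^c)-u(k/N)E(m_k|\omega^c)\big|\to0 . \tag{11}$$
Then $\sum_{k<N}\psi_k$ converges in law to $\int u\,dM^{a\lambda}$.

We also use the von Bahr–Esseen inequality [18]: $E|\sum d_k|^p\le2\sum E|d_k|^p$ for real martingale differences $d_k$ and $1\le p\le2$.

Case (a) now follows quickly. Given $\bar\omega$, the $\sigma_k^2$ have means $m_k$, and those in one residue class modulo $R+1$ are independent. Hence
$$E\Big|\sum_k\theta_k^2(\sigma_k^2-m_k)\Big|^p\le CR^{p-1}NE\sigma_0^{2p}=C\big(RN^{-1}e^{2pV}\big)^{p-1},$$
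which tends to zero for $p$ close to $1$. Averaging with $\psi_k=\theta_k^2m_k$ gives $\sum\theta_k^2\sigma_k^2\to\int\theta^2dM^{2\lambda}$ in law, and Result 1 concludes.

### 4.3 The characteristic function

We turn to case (b). Let $\phi_k=E(e^{iS_k}|\bar\omega)$ and $g_k=1-e^{-\theta_k^2\sigma_k^2/2}$. Integrating over $\epsilon_k$ gives the exact relation
$$\phi_{k+1}-\phi_k=-E(e^{iS_k}g_k|\bar\omega). \tag{12}$$
Given $\bar\omega$, the variable $S_{k-2R}$ is independent of $(S_k-S_{k-R},\sigma_k)$. Therefore
$$\phi_{k+1}-\phi_k=-\phi_{k-2R}\,\psi_k+e_k, \tag{13}$$
where
$$\psi_k=E\big(e^{i(S_k-S_{k-R})}g_k\,\big|\,\bar\omega\big),\qquad |e_k|\le E\big(g_k\min(2,|S_{k-R}-S_{k-2R}|)\,\big|\,\bar\omega\big).$$
Appendix C proves that
$$E(g_k|\bar\omega)\le Cm_k,\qquad \sum_kE|e_k|\to0, \tag{14}$$
and that (11) holds with $u(t)=\Psi(\theta(t))$, where
$$\Psi(\theta)=\int_0^\infty E\big[e^{i\theta xU}\big]\big(1-e^{-\theta^2x^2/2}\big)\,x^{-1-a}dx . \tag{15}$$

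Let $\mu$ be the largest sum of $2R+1$ consecutive $m_k$ with $k<N$ and $k\ge0$. By (10), $E\mu^p\le C(R/N)^\nu\to0$. By (12) and (14), $|\phi_k-\phi_{k-2R}|\le C\mu$. On the event $\mu\le1$, equation (13) thus gives
$$|\phi_{k+1}-e^{-\psi_k}\phi_k|\le|e_k|+C\mu m_k .$$
Iterating from $\phi_0=1$,
$$\big|\phi_N-e^{-\sum\psi_k}\big|\le e^{C\sum m_k}\Big(\sum|e_k|+C\mu\sum m_k\Big).$$
The right side tends to zero in probability, because $E\sum m_k=1$. Averaging gives the limit in law of $\sum\psi_k$. Since $|\phi_N|\le1$, we obtain
$$Ee^{iS_N}\to E\exp\Big(-\int\Psi(\theta(t))\,dM_t^{a\lambda}\Big).$$

It remains to identify $\Psi$. The integrand of (15) is $E[e^{i\theta xU}-e^{i\theta x(U+\eta_0)}]\,x^{-1-a}$. Put
$$J(\theta)=\int_0^\infty(e^{i\theta x}-1-i\theta x)\,x^{-1-a}dx ,$$
so that $J(\theta w)=w_+^aJ(\theta)+w_-^aJ(-\theta)$. Conditioning on $U$ and using $E\eta_0=0$, we find
$$\Psi(\theta)=-c_+J(\theta)-c_-J(-\theta).$$
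This is the Lévy–Khintchine exponent of $L$, which proves the convergence.

Finally, (12) and the density formula (22) of Appendix C give $|1-Ee^{i\theta X_t^N}|\le C|\theta|^{a_N}$ for all real $\theta$. Hence $P(|X_t^N|>x)\le Cx^{-a_N}$, and the moments of order $q<a$ converge.

## 5 The sign of the skewness

The asymmetry of the limit is measured by the skewness parameter of $L$,
$$\chi=\frac{c_+-c_-}{c_++c_-}.$$
Formulas (7) and (8) define it also for $\lambda=0$. It is continuous in $(\alpha,\kappa,\lambda)$: the covariances of the $(\eta_j,G_j)$ are continuous, and (7) converges in $L^1$ locally uniformly.

**Result 3.** *Let $1<a<2$.*

*(a) If $\alpha=0$, then $\chi<0$ for all $\kappa>0$ and $\lambda\ge0$. By continuity, the same holds for $\alpha>0$ small enough, depending on the other parameters.*

*(b) For all $\alpha<1/2$ and $\lambda$, one has $\chi<0$ when $\kappa$ is large enough.*

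*(c) Let $-1<\chi_0<0$. For all small enough $\alpha$ and $\lambda$, there is a $\kappa$ for which $\chi=\chi_0$.*

We give the main argument for (a) here. It is completed in Appendix D, and (b) and (c) are proved in Appendix E.

### 5.1 Reduction to a finite walk

Take $\alpha=0$ and put $\Lambda(x)=e^{-\kappa x-a\kappa^2/2}$. Then
$$E\Lambda(\eta)^a=1,\qquad \bar\Lambda:=E\Lambda(\eta)=e^{(1-a)\kappa^2/2}<1 .$$
Take $\omega$ as in Section 2.2 with $N=n$, and define
$$w_k=\frac{e^{\omega_k}}{(Ee^{a\omega_k})^{1/a}},\qquad W_k=w_k\Lambda(\epsilon_0)\cdots\Lambda(\epsilon_{k-1}),\qquad Y_k=\sum_{0\le j<k}\epsilon_jW_j .$$
We have $EW_k^a=1$. After tilting by $W_k^a$, the ratio $Y_k/W_k$ is distributed as the sum $U_k$ of the first $k$ terms of (7). Hence $E(Y_{k+1})_\pm^a-E(Y_k)_\pm^a=Eh_\pm(U_k)$ for $k<n$, and
$$c_\pm=\lim_{n\to\infty}n^{-1}E(Y_n)_\pm^a . \tag{16}$$

### 5.2 A reflection argument

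Let $\mathcal C$ be the class of odd $C^1$ functions that are non-decreasing and convex on $[0,\infty)$, with a derivative of at most linear growth. For $f\in\mathcal C$ and $w>0$, one step of the walk acts as
$$\mathcal A_wf(r)=Ef\big(w\eta+r\Lambda(\eta)\big).$$
This function is not odd. Let $\mathcal B_wf$ be the odd function that agrees with it for $r\le0$. Explicitly,
$$\mathcal B_wf(r)=Ef\big(w\eta+r\Lambda(-\eta)\big)\qquad(r\ge0).$$

We first note that $\mathcal A_wf\le\mathcal B_wf$. Pairing $\eta$ with $-\eta$ gives, for $r>0$,
$$\mathcal B_wf(r)-\mathcal A_wf(r)=E\Big[1_{\eta>0}\int_{r\Lambda(\eta)}^{r\Lambda(-\eta)}\big(f'(u+w\eta)-f'(|u-w\eta|)\big)du\Big]\ge0 . \tag{17}$$

Next, $\mathcal B_wf$ is again in $\mathcal C$. Write $\Lambda^*(x)=\Lambda(-x)$. For $r\ge0$,
$$(\mathcal B_wf)'(r)=E\big[\Lambda^*(\eta)f'(w\eta+r\Lambda^*(\eta))\big],$$
and we must show that this is non-decreasing in $r$. The function $f'$ is a positive mixture of a constant and of the indicators $1_{|x|>y}$, so it suffices to treat one indicator.

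The map $x\mapsto wx+r\Lambda^*(x)$ is increasing. Let $x_+>x_-$ be the points where it equals $y$ and $-y$. With $\varphi$ the standard Gaussian density, the derivative of the expectation in $r$ is $\Pi(x_+)-\Pi(x_-)$, where
$$\Pi(x)=\varphi(x)\,\frac{\Lambda^*(x)^2}{w+r\kappa\Lambda^*(x)} .$$
The fraction increases with $x$. Moreover $w(x_++x_-)=-r\Lambda^*(x_+)-r\Lambda^*(x_-)\le0$, so $|x_+|\le|x_-|$ and $\varphi(x_+)\ge\varphi(x_-)$. Thus $\Pi(x_+)\ge\Pi(x_-)$, as required.

We can now iterate, conditionally on $\omega$. Put
$$f_0(x)=|x|^a\operatorname{sgn}x,\qquad f_{k+1}=\mathcal B_{w_k}f_k,\qquad d_k=f_{k+1}-\mathcal A_{w_k}f_k\ge0 .$$
Define $H_n=0$ and $H_k=w_k\epsilon_k+\Lambda(\epsilon_k)H_{k+1}$, so that $H_0=Y_n$. Then $Ef_k(H_k)=Ef_{k+1}(H_{k+1})-Ed_k(H_{k+1})$. Since $f_n(0)=0$,
$$E(Y_n)_+^a-E(Y_n)_-^a=-\sum_{k<n}Ed_k(H_{k+1}). \tag{18}$$
Appendix D shows that each term with $k\le n-2$ is at least a constant $c>0$. By (16), $c_+-c_-\le-c<0$.

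## 6 An application to option pricing: a persistent skew

The limit $X=L(M^{a\lambda})$ is a martingale with stationary increments. By (1) and the self-similarity of $L$, the process $(X_{rt})_{t\le1}$ has the law of $(X_t)_{t\le1}$ multiplied by an independent log-normal factor. Its moments are therefore exact power laws.

Let $\Gamma_{\rm E}$ be Euler's function, and put
$$\rho=P(L_1>0)=\frac12+\frac1{\pi a}\arctan\Big(\chi\tan\frac{\pi a}2\Big).$$
Thus $\rho>1/2$ exactly when $\chi<0$. We use the classical Mellin transform of a stable law [19], namely
$$E(L_1)_+^q=\frac1\pi\,\Gamma_{\rm E}(q)\,\Gamma_{\rm E}(1-q/a)\,|\Psi(1)|^{q/a}\sin(\pi\rho q)\qquad(0<q<a).$$
For $t\le1$, it gives
$$E(X_t)_+^q=\mathcal M_q\sin(\pi\rho q)\,t^{\zeta_q},\qquad \zeta_q=\frac qa+\frac{\lambda^2}2\,q(a-q), \tag{19}$$
where
$$\mathcal M_q=\frac1\pi\,\Gamma_{\rm E}(q)\,\Gamma_{\rm E}(1-q/a)\,|\Psi(1)|^{q/a}\,E(M_1^{a\lambda})^{q/a}.$$
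The last expectation is known in closed form. It was conjectured by Fyodorov, Le Doussal and Rosso and by Ostrovsky, and proved by Remy and Zhu [20], whose parameter is $\sqrt2\,a\lambda$. For $(X_t)_-$ one replaces $\rho$ by $1-\rho$. The signed moments are then
$$E\big[|X_t|^q\operatorname{sgn}X_t\big]=2\mathcal M_q\cos\frac{\pi q}2\,\sin\big(\pi q(\rho-\tfrac12)\big)\,t^{\zeta_q}. \tag{20}$$
They are strictly negative for $1<q<a$ when $\chi<0$. They play the role of the odd moments of [5], but no power of $\Delta t$ appears in front of them. Setting $a=2$ in $\zeta_q$ gives back the spectrum of the MRW.

We now price options as unconditional averages, in the additive setting of [21]. A call of maturity $t$, struck at a distance $x$ from the current price, is worth $E(X_t-x)_+$. By uniform integrability, this is the limit of the SMRW prices. For $1<q<a$,
$$\int_0^\infty x^{q-2}E(X_t-x)_+\,dx=\frac{E(X_t)_+^q}{q(q-1)},$$
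and puts satisfy the same relation with $(X_t)_-$. So (19) determines the whole smile.

Let $\hat\sigma(x,t)$ be the implied volatility of the additive Gaussian model. The derivative of the call price at $x=0$ is $-P(X_t>0)=-\rho$. Equating it with the derivative of the Gaussian formula gives
$$\hat\sigma(0,t)=\sqrt{2\pi}\,\mathcal M_1\sin(\pi\rho)\,t^{\zeta_1-1/2},\qquad \partial_x\hat\sigma(0,t)=-\Big(\rho-\frac12\Big)\sqrt{\frac{2\pi}t}. \tag{21}$$
If this slope is read through the cumulant formula used in [5], the implied skewness is $-6\sqrt{2\pi}\,(\rho-\frac12)$ at every maturity. Carr and Wu [22] obtain a persistent skew by postulating negatively skewed stable returns. Here the stable law and its asymmetry are both produced by the leverage, from Gaussian noise.

## 7 Conclusion and prospects

The question of Pochart and Bouchaud has two answers within their own model. For $\lambda^2+s<1/2$ the loss of skewness is unavoidable, whatever the kernel. Beyond this threshold the SMRW can converge to a skewed and exactly multifractal martingale. Every index in $(1,2)$ and every skewness parameter in $(-1,0)$ can be reached in this way.

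The skewed limit has infinite variance, and Result 1 shows that a divergence of the moments above order two cannot be avoided. The leverage survives only through the asymmetry of the jumps: in the limit, past returns are uncorrelated with bounded functions of future returns. Our results concern the walk (2), and put no restriction on other constructions.

Some cases remain open. We have not determined the sign of $\chi$ when neither $\alpha$ is small nor $\kappa$ large. We have not treated the critical line $\lambda^2+s=1/2$, the range $\lambda^2+s\ge2$, or the case $s=0$ with $\lambda^2>1/2$, where we expect the critical chaos to appear. A comparison with market smiles also remains to be done.

## Technical appendix

### A. Proof of Result 1

Let $P_l$ be the probability with density $N\sigma_l^2$, and $E_l$ its expectation. Put $d=\delta^2\lambda^2/8$ and
$$A_k=\{\omega_k\ge(2-\delta/2)\lambda^2\ln N\},\qquad A_k'=\{\sigma_k^2\le N^{-\delta}\}.$$
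Under $P_l$, the variable $\omega_{l-j}$ has mean $2\lambda^2\ell(j)$ and variance $\lambda^2\ln N$. The variable $\ln\sigma_l^2$ has mean $2V-\ln N\le-2\delta\ln N$ and variance $4V\le2\ln N$. The Gaussian tail bound gives
$$P_k\big((A_k\cap A_k')^c\big)\le2N^{-d},\qquad P_l(A_{l-j})\le N^{-d}\quad\text{for }j\ge N^{\delta/2}.$$
Let $Q'$ be the sum of the $\sigma_k^2$ over the $k$ for which $A_k\cap A_k'$ fails. Then $EQ'\le2N^{-d}$. Also $P(Q>N^{d/2})\le N^{-d/2}$.

Let $I_k$ be the indicator of $A_k\cap A_k'\cap\{\sum_{0\le j\le k}\sigma_j^2\le N^{d/2}\}$. It depends only on $\omega$ and on $(\epsilon_j)_{j<k}$. Put $\tilde S_k=\sum_{0\le j<k}I_j\theta_j\epsilon_j\sigma_j$. On $\{Q\le N^{d/2}\}$, the difference $S_N-\tilde S_N$ coincides with a martingale of variance at most $CEQ'$. Hence $|Ee^{iS_N}-Ee^{i\tilde S_N}|\le CN^{-d/2}$.

Put $\Phi_k=\exp(-\frac12\sum_{k<l<N}\theta_l^2\sigma_l^2)$. By telescoping,
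$$Ee^{i\tilde S_N}-E\Phi_{-1}=\sum_{k<N}E\Big[e^{i\tilde S_k}\big(e^{iI_k\theta_k\epsilon_k\sigma_k}-e^{-\theta_k^2\sigma_k^2/2}\big)\Phi_k\Big].$$

Where $I_k=0$, the integrand has modulus $\Phi_k-\Phi_{k-1}$. The sum of these moduli is at most $1$, and at most $CQ'$ on $\{Q\le N^{d/2}\}$. These terms contribute $O(N^{-d/2})$.

Where $I_k=1$, we integrate over $\epsilon_k$ alone. The integral is the covariance of $e^{i\theta_k\epsilon_k\sigma_k}$ and $\Phi_k$. For functions of a standard Gaussian variable,
$$\operatorname{Cov}(f,g)=\int_0^1E\big[f'(\eta_0)\,g'(t\eta_0+\sqrt{1-t^2}\,\eta_1)\big]dt ,$$
so that $|\operatorname{Cov}(f,g)|\le\sup|f'|\cdot E|g'|$. Moreover $|\partial\Phi_k/\partial\epsilon_k|\le C\sum_{k<l<N}|K_{l-k}|\sigma_l^2$. These terms therefore contribute at most
$$C\max_{l<N}\,E_l\sum_{j=1}^l|K_j|\,I_{l-j}\,\sigma_{l-j}.$$
We apply the Cauchy–Schwarz inequality to two ranges of $j$. By the definition of $A_k'$, the range $j<N^{\delta/2}$ gives at most $(vN^{-\delta/2})^{1/2}$. Since $\sum_kI_k\sigma_k^2\le N^{d/2}$, the other range gives at most
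$$N^{d/4}\Big(\sum_{j\ge N^{\delta/2}}K_j^2\,P_l(A_{l-j})\Big)^{1/2}\le(vN^{-d/2})^{1/2}.$$
As $v\le\ln N$, this proves (6).

### B. Truncation, moment bound and averaging

The sum $\sum_{j>R}K_j^2\le\kappa^2e^{-2\Gamma R}/(2\Gamma)$ is smaller than any power of $1/N$, while $E\sigma_k^2\le N^C$. Removing these terms of the kernel changes $X_t^N$ by $o(1)$ in $L^2$, and changes $b$ by $o(1)$.

For $r<N-1$, let $\ell_r$ be equal to $\ell$ on $[r,\infty)$ and to the tangent of $\ell$ at $r$ on $[0,r]$. The functions $\ell-\ell_R$, $\ell_R-\ell_{\tau N}$ and $\ell_{\tau N}$ are convex and non-increasing, and vanish beyond $R$, $\tau N$ and $N$. By Pólya's criterion they are covariances. Multiplied by $\lambda^2$, they define $\omega^f$, $\omega^m$ and $\omega^c$.

Choose $\gamma$ with $a\lambda<\gamma<\sqrt2$, and take $1<p<\min(2,2/\gamma^2)$. For large $N$, the covariance of $a_N\bar\omega_{\lfloor Nt\rfloor}$ is pointwise at most that of $\gamma\Omega_{1/N}(t)$. Kahane's convexity inequality [2] says that such an ordering of covariances orders the convex moments of the normalized exponential integrals. Together with Jensen's inequality, it bounds the left side of (10) by $E(M^\gamma_{|I|/N})^p$. By (1), this proves (10) with $\nu=(p-1)(1-\gamma^2p/2)$.

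For the averaging property, cut $\{0,\dots,N-1\}$ into blocks of length $\lceil2\tau N\rceil$. Given $\omega^c$, and for large $N$, the sums of $\psi_k$ over blocks of the same parity are independent. The von Bahr–Esseen inequality and (10) give
$$E\Big|\sum_k\big(\psi_k-E(\psi_k|\omega^c)\big)\Big|^p\le C\tau^\nu ,$$
with $C$ independent of $\tau$.

For fixed $\tau$, the covariance of $\omega^c_{\lfloor Nt\rfloor}$ converges uniformly to that of $\lambda\Omega_\tau(t)$, which is continuous. The sum $\sum_ku(k/N)E(m_k|\omega^c)$ can thus be approximated in $L^2$, uniformly in large $N$, by a Riemann sum on a fixed finite grid. It follows that it converges in law to $\int u\,dM^{a\lambda,\tau}$. We conclude by using (11) and letting $\tau\to0$.

### C. The neighbourhood of a large volatility

In case (b), the constant $b=a_NV$ satisfies $Ne^{-a_N^2V/2}=\sqrt{2\pi V}$. Let $\omega'$ be one of $0$, $\omega^c$ and $\bar\omega$. Put $V'=V-E\omega_k'^2$ and $y_k=\omega_k'-a_NE\omega_k'^2$. Completing the square shows that the density of $\ln\sigma_k$, given $\omega'$, is
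$$E(m_k|\omega')\,\sqrt{V/V'}\;\exp\Big(-a_Ny-\frac{(y-y_k)^2}{2V'}\Big). \tag{22}$$
Here $V'\ge v\ge cV$, and $\int\min(1,e^{2y})e^{-a_Ny}dy$ is bounded. This gives the first bound in (14).

Now take $\omega'=\omega^c$, so that $V'=V-O(1)$. The variable $\omega_0^c$ is tight, and
$$E\max_{j\le2R}(\omega^c_{-j}-\omega^c_0)^2\le CR^2/N\to0 .$$
Fix $y$, and a sequence of realizations of $\omega^c$ along which $\omega^c_0$ is bounded and this maximum tends to zero. We claim that, conditionally on these realizations and on $\sigma_0=e^y$,
$$\sum_{j=1}^R\epsilon_{-j}\frac{\sigma_{-j}}{\sigma_0}\to U\ \text{ in law},\qquad \sum_{j=R+1}^{2R}|\epsilon_{-j}|\frac{\sigma_{-j}}{\sigma_0}\to0\ \text{ in }L^1. \tag{23}$$

Put $Z'=Z-\omega^c$, $G_j^N=Z'_{-j}-Z'_0$ and $V_j^N=E(G_j^N)^2$. Then $\sigma_{-j}/\sigma_0=(1+o(1))e^{G_j^N}$, uniformly in $j\le2R$. The conditioning fixes $Z_0'=\tilde aV'$, where $\tilde a\to a$. It gives $G_j^N$ the mean $-\tilde aV_j^N/2$ and a variance at most $V_j^N$. It gives $\epsilon_{-j}$ the mean $-\tilde aK_j$ and a variance at most $1$. Their conditional covariance is $K_j(1-V_j^N/2V')$, of modulus at most $\kappa$. Tilting by $e^{G_j^N}$, we get the conditional bound
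$$E|\epsilon_{-j}|e^{G_j^N}\le Ce^{-(\tilde a-1)V_j^N/2}.$$
Moreover,
$$V_j^N\ge\sum_{i\le j}K_i^2\ge c\min(j^{1-2\alpha},\ln N).$$
The terms with $r<j\le2R$ therefore have total $L^1$ norm at most $C\sum_{j>r}e^{-cj^{1-2\alpha}}+CRN^{-c}$.

It remains to treat finitely many terms. For these, the conditioning changes the covariances by $O(1/V')$. The $\omega$ part of $G_j^N$ converges to $\xi_j$. For the kernel part we write, up to the negligible truncation,
$$K_i-K_{i-j}=e^{-\Gamma i}(\kappa_i-\kappa_{i-j})-(1-e^{-\Gamma j})K_{i-j}.$$
The last term has $\ell^2$ norm at most $\Gamma j\sqrt v\to0$. Hence $(\epsilon_{-j},G_j^N)_{j\le r}$ converges conditionally in law to $(\eta_j-a\kappa_j,\;G_j-aV_j/2)_{j\le r}$. This proves (23).

Suppose that $k\ge2R$ and that $\theta_j$ is constant for $k-2R\le j\le k$. We integrate over $y$ with the density (22). By (23) and dominated convergence,
$$\frac{E(\psi_k|\omega^c)}{E(m_k|\omega^c)}\to\Psi(\theta_k),\qquad \frac{E(|e_k|\,|\,\omega^c)}{E(m_k|\omega^c)}\to0$$
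in probability. By stationarity, the convergence is uniform in such $k$. Both ratios are bounded, and $NE(m_k|\omega^c)$ is bounded in $L^2$. The $O(R)$ other values of $k$ contribute $O(R/N)$ in $L^1$. Summing over $k$ proves (11) and the second part of (14).

### D. A lower bound for the terms of (18)

We first bound $f_k'$ on $[0,\infty)$. For $f\in\mathcal C$ and $r\ge0$, pairing $\eta$ with $-\eta$ gives
$$\mathcal B_wf(r)-Ef(r\Lambda(\eta))=E\Big[1_{\eta>0}\int_0^{w\eta}\big(f'(r\Lambda(-\eta)+u)-f'(r\Lambda(\eta)-u)\big)du\Big]\ge0 .$$
By induction, $f_k(r)\ge r^a$. By convexity, $f_k'(r)\ge r^{a-1}$. The formula for $(\mathcal B_wf)'$ and the subadditivity of $x^{a-1}$ give, again by induction,
$$f_k'(r)\le ar^{a-1}+u_k,\qquad u_k=C\sum_{j=1}^k\bar\Lambda^{\,j-1}w_{k-j}^{a-1}.$$
These bounds also justify the expectations in (18).

Fix $k\le n-2$ and tilt by $w_k^a$. By Hölder's inequality, the tilted mean of $(w_j/w_k)^q$ is at most $1$ for $0\le q\le a$. Since $\bar\Lambda<1$, the tilted means of $u_k/w_k^{a-1}$ and $|H_{k+2}|/w_k$ are bounded. The ratio $w_{k+1}/w_k$ has a fixed log-normal law. Hence there is a constant $A$, independent of $k$ and $n$, such that with tilted probability at least $1/2$,
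$$u_k\le Aw_k^{a-1},\qquad |H_{k+2}|\le Aw_k,\qquad A^{-1}\le w_{k+1}/w_k\le A .$$
This event is independent of $\epsilon_{k+1}$. Choose $y$ with $y/A-A\Lambda(y)\ge1$. If in addition $y\le\epsilon_{k+1}\le y+1$, then $1\le H_{k+1}/w_k\le A'$ for a constant $A'$.

Now let $1\le r/w_k\le A'$ and $u_k\le Aw_k^{a-1}$. Choose a constant $x$ so large that, for $x\le\eta\le x+1$, the interval of integration in (17) contains $[w_k\eta,\,w_k(\eta+1)]$. On this subinterval, the integrand for $f=f_k$ is at least
$$w_k^{a-1}\big((2x)^{a-1}-a-A\big),$$
which exceeds $w_k^{a-1}$ for large $x$. Thus $d_k(r)\ge cw_k^a$.

The expectation $Ed_k(H_{k+1})$ is the tilted mean of $d_k(H_{k+1})/w_k^a$. It is therefore bounded below by a positive constant, which completes the proof of Result 3(a).

### E. Large and small amplitudes

*Large $\kappa$.* We have $c_+-c_-=Eh(U)$, where
$$h(u)=h_+(u)-h_-(u)=\frac12\int_0^1Ef_0''(u+\sqrt t\,\eta)\,dt .$$
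Since $f_0''$ is odd and positive on $(0,\infty)$, so is $h$. Also $h(u)\sim\frac12a(a-1)u^{a-2}$ as $u\to\infty$. Being bounded and Lipschitz, $h$ is Hölder continuous of order $a/2$.

Let $U_1$ be the first term of (7). Tilting by $e^{aG_j/2}$ gives, for $\kappa\ge1$,
$$E|h(U)-h(U_1)|\le C\sum_{j\ge2}e^{-a^2V_j/8}E|\eta-a\kappa_j/2|^{a/2}\le Ce^{-a^2V_1/8-c\kappa^2}.$$
Here we used $V_j-V_1\ge\sum_{i=2}^j\kappa_i^2\ge\frac12\kappa^2j^{1-2\alpha}$. With $\eta'=\eta_1-a\kappa/2$, the same change of measure gives
$$Eh(U_1)=e^{-a^2V_1/8}\,E\big[h(\eta'e^{G_1})\,e^{-aG_1/2}\big].$$
Since $|h(u)|\le C|u|^{a/2}$, the event $\eta'>0$ contributes at most $Ce^{-c\kappa^2}$ to the last expectation. On $\eta'<0$ the integrand is negative.

The event $\{|\eta_1|\le a\kappa/4,\ -1\le G_1\le0\}$ has probability at least $c/\kappa$ for large $\kappa$, because $V_1\asymp\kappa^2$. On it the integrand is at most $-c\kappa^{a-2}$. Therefore
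$$c_+-c_-\le e^{-a^2V_1/8}\big(Ce^{-c\kappa^2}-c\kappa^{a-3}\big),$$
which is negative for large $\kappa$. This proves Result 3(b). We also note that $E|U|\to0$ as $\kappa\to\infty$, so that $\chi\to0$.

*Small $\kappa$.* Take $\alpha=\lambda=0$ and $\kappa\le1$ in Section 5.1, so that $w_k=1$. The variables $r_k=\Lambda(\epsilon_k)-\bar\Lambda+\kappa\epsilon_k$ are centred, with $\|r_k\|_a\le C\kappa^2$. Summing $W_{k+1}-W_k=W_k(\Lambda(\epsilon_k)-1)$ gives
$$\kappa Y_n=-(1-\bar\Lambda)\sum_{k<n}W_k+D_n,\qquad D_n=1-W_n+\sum_{k<n}r_kW_k .$$
By the von Bahr–Esseen inequality, $\|D_n\|_a\le2+C\kappa^2n^{1/a}$.

Cut the sum of the $W_k$ into blocks of length $l=\lceil\kappa^{-2}\rceil$. The superadditivity of $x^a$, the identity $EW_k^a=1$ and Jensen's inequality give
$$E\Big((1-\bar\Lambda)\sum_{k<n}W_k\Big)^a\ge\lfloor n/l\rfloor\,(1-\bar\Lambda^{\,l})^a\ge c\lfloor n/l\rfloor .$$
By (16), it follows that
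$$\kappa\,c_+^{1/a}\le C\kappa^2,\qquad \kappa\,c_-^{1/a}\ge c\kappa^{2/a}-C\kappa^2 .$$
Hence $c_+/c_-=O(\kappa^{2a-2})$, and $\chi\to-1$ as $\kappa\to0$.

Given $\chi_0\in(-1,0)$, we can thus find two amplitudes at which $\chi<\chi_0$ and $\chi>\chi_0$ respectively, for $\alpha=\lambda=0$. Both inequalities persist for small $\alpha$ and $\lambda$. The intermediate value theorem then gives Result 3(c).
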